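\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Cl}{\mathcal{C}_d}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf The inverse problem for the Clifford spectrum, full Clifford operators and algebraic subsets of the sphere}
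\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Clifford spectrum is a joint spectrum for noncommuting Hermitian matrices which is used in the theory of topological insulators and in matrix models of membranes. Which sets can occur as Clifford spectra has so far been studied through examples.
In this paper we give a complete answer for nonempty sets. For $d\geq 3$, a nonempty subset of $\rr^d$ is the Clifford spectrum of a $d$-tuple of Hermitian matrices if and only if its stereographic image is an algebraic subset of the $d$-sphere, and the matrices can always be taken real symmetric.
In particular a circle, and up to isotopy every smooth knot or link, is the Clifford spectrum of three matrices. This disproves a conjecture of Cerjan and Loring. Moreover, every closed smooth manifold is diffeomorphic to a Clifford spectrum.
The proof is carried out in the algebra of full Clifford operators, and it returns to tuples of matrices only at the end.
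\end{abstract}

\maketitle

\noindent AMS Classification: 47A13, 15A66, 15A22, 14P05.

\tableofcontents

\section{Introduction}

A basic task of multivariable operator theory is to attach a joint spectrum to matrices $X_1,\ldots,X_d$ that do not commute. Several solutions start by combining the matrices into a single operator with coefficients in a Clifford algebra. This is the case for the monogenic spectrum, see \cite{Jefferies}, for the $S$-spectrum, see \cite{CGKS}, and for the Clifford spectrum, which was introduced by Kisil in \cite{Kisil}.

\medskip
Let $e_1,\ldots,e_d$ be anticommuting units with $e_j^2=1$, and identify $x\in\rr^d$ with $\sum_jx_je_j$. The \emph{spectral localizer} and the \emph{Clifford spectrum} of a $d$-tuple $X$ of Hermitian matrices are
\[
L_X(x):=xI-\sum_{j=1}^dX_je_j,\qquad
\Lambda(X):=\{x\in\rr^d\ :\ L_X(x)\text{ is not invertible}\}.
\]
In string theory $\Lambda(X)$ is the geometry which emerges from a matrix model, see \cite{BD}. In condensed matter physics it is the set across which the local topological invariants of a finite system can change, see \cite{Loring}.

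\medskip
If $d\leq2$, or if the matrices commute, $\Lambda(X)$ is a finite set. For $d\geq3$ the situation is very different. Kisil observed that the Pauli matrices give a two-dimensional sphere, and the same holds for the fuzzy spheres, see \cite{BD}. With the help of computer algebra, Sykora \cite{Sykora} and DeBonis, Loring and Sverdlov \cite{DLS} found further examples, among them tori, a surface of genus two and a three-dimensional sphere. Triples of $2\times2$ matrices have recently been studied in \cite{CLL2}.

\medskip
In \cite{CL} Cerjan and Loring took up the general question of which spaces occur as Clifford spectra of matrices, and they realized the spheres of even dimension. They also conjectured that a one-dimensional manifold is never the Clifford spectrum of three matrices, and that a finite Clifford spectrum of $n\times n$ matrices has at most $n$ points, see \cite[Section 8]{CL} and \cite[Section 3]{CLL}. These questions are specific to matrices, since every nonempty compact set is the joint spectrum of commuting operators on a Hilbert space.

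\medskip
Our main result answers the general question. We call a real polynomial on $\rr^d$ \emph{spherical} if, for some $m\geq1$, it has the form
\begin{equation}\label{spherical}
P(x)=|x|^{2m}+\sum_{k=1}^m|x|^{2(m-k)}P_k(x),\qquad \deg P_k\leq k .
\end{equation}

\begin{theorem}[Characterization of Clifford spectra]\label{MAIN}
Let $d\geq3$ and let $\Sigma\subset\rr^d$ be nonempty. The following are equivalent.

(I) $\Sigma$ is the Clifford spectrum of a $d$-tuple of Hermitian matrices.

(II) $\Sigma$ is the Clifford spectrum of a $d$-tuple of real symmetric matrices.

(III) $\Sigma$ is the zero set of a spherical polynomial.

(IV) The image of $\Sigma$ under the inverse stereographic projection is a real algebraic subset of the sphere $S^d$.
\end{theorem}

\begin{remark}
A circle in $\rr^3$ is the zero set of $(|x|^2-1)^2+x_3^2$, so the first of the two conjectures is false. An ellipse which is not a circle, on the other hand, is not contained in any Clifford spectrum, see Corollary \ref{shapes}. The second conjecture fails for an explicit triple of $3\times3$ matrices, see Example \ref{five}.
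\end{remark}

The setting of full Clifford operators comes from the paper \cite{CGKS} of Colombo, Gantner, Kimsey and Sabadini. They show that the $S$-functional calculus is not tied to operators of the form $T_0+\sum_jT_je_j$. It applies to full Clifford operators $\sum_AT_Ae_A$, because its resolvent series are summed using only the real quadratic equation satisfied by the variable. The central object is the pseudo-resolvent
\[
\Q_s(T)^{-1}=(T^2-2\,{\rm Re}(s)T+|s|^2)^{-1}.
\]
Two functions in our proof can be expressed in these terms. For a vector $x$ and an imaginary unit $s$, the pseudo-resolvent and the left $S$-resolvent are
\begin{equation}\label{tg}
\Q_s(x)^{-1}=\tau,\qquad S_L^{-1}(s,x)=-g-\tau s,\qquad\text{where}\quad
\tau:=\frac1{1+|x|^2},\quad g:=\frac{x}{1+|x|^2}.
\end{equation}
They have no singularities on $\rr^d$, and $x\mapsto(g,\tau)$ is the inverse stereographic projection.

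\medskip
We study Schur complements of localizers with respect to auxiliary tuples whose spectrum is one prescribed point of $\Sigma$. These Schur complements are full Clifford operators depending on $x$. By summing the resolvent series of a nilpotent full Clifford operator, we show that they can be perturbed by a large class of polynomials in $g$ and $\tau$. The perturbations are exact but small. To make them dominant near the prescribed point we compose intrinsic functions, that is, real rational functions of the Clifford variable $x$, and obtain a Schur complement which vanishes there to high order.

\medskip
Realization of rational functions by Schur complements of linear pencils is classical, see \cite{Bess,HMV}. The cones which appear below are matrix convex in the sense of \cite{EW}, and tuples of matrices built from graphs are used in \cite{Sykora}. The difficulty in the present problem is that the linear part of the pencil is fixed, its constant part must be of the form $\sum_jX_je_j$ with $X_j$ Hermitian, and no additional spectrum may appear.

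\medskip
The plan is as follows. Section 2 contains the notation and the easy implications of Theorem \ref{MAIN}. In Section 3 we set up the calculus of realizable functions, and in Section 4 we construct the realizable functions that we need. The proof is completed in Section 5, where we also draw the topological consequences. Section 6 deals with finite spectra and with left eigenvalues of quaternionic matrices.

\section{Full Clifford operators and spherical polynomials}

\begin{assumption}
Throughout the paper $d\geq3$, and $\Cl$ is the real Clifford algebra generated by $e_1,\ldots,e_d$ with $e_ae_b+e_be_a=2\delta_{ab}$.
\end{assumption}

This is the sign convention of \cite{CL}. The units of \cite{CGKS} correspond to $ie_1,\ldots,ie_d$. The elements of $\rr^d\subset\Cl$ are called \emph{vectors}. They satisfy $x^2=|x|^2$, so $x^{-1}=x/|x|^2$ for $x\neq0$. For vectors $v,w$ we have
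\begin{equation}\label{basic}
vwv=2\langle v,w\rangle v-|v|^2w,\qquad \sum_{a=1}^de_awe_a=(2-d)w .
\end{equation}
To distinguish it from the Clifford product, the action of a real $d\times d$ matrix $A$ on a vector $w$ is written $A[w]$.

\begin{definition}
A \emph{full Clifford operator} is a matrix with entries in $\Cl$. It is a \emph{vector operator} if all its entries are vectors. We denote by $*$ the anti-involution of $\Cl$ which fixes the vectors, and we set $(T^*)_{ij}:=(T_{ji})^*$. We say that $T$ is \emph{self-adjoint} if $T^*=T$.
\end{definition}

Thus the self-adjoint vector operators are the operators $\sum_jX_je_j$ with $X_j$ real symmetric. For Hermitian matrices the localizer belongs to $M_n(\cc)\otimes\Cl$. It is clear that $\Lambda(X\oplus X')=\Lambda(X)\cup\Lambda(X')$, and that the tuple $(c_jI+tX_j)_j$ has spectrum $c+t\Lambda(X)$ for $c\in\rr^d$ and real $t\neq0$.

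\begin{lemma}\label{algebra}
(I) For every real symmetric $d\times d$ matrix $A$ there are real numbers $c_{ab}$ such that $A[w]=\sum_{a,b}c_{ab}\,e_awe_b$ for all vectors $w$.

(II) There is a basis $\{A_k\}$ of the traceless real symmetric $d\times d$ matrices such that
\[
\sum_kA_k[x]\,w\,A_k[x]=xwx-d|x|^2w\qquad\text{for all vectors }x,w.
\]
\end{lemma}
\begin{proof}
Since $d\neq2$, the case $A=I$ of (I) follows from \eqref{basic}. The general case then follows from
$e_awe_b+e_bwe_a=2(w_ae_b+w_be_a-\delta_{ab}w)$.

For (II), take first a basis which is orthonormal for the trace inner product. Then
\[
\sum_k(A_k)_{ij}(A_k)_{lm}=\tfrac12(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl})-\tfrac1d\delta_{ij}\delta_{lm},
\]
so the column vectors $v_k=A_k[x]$ satisfy $\sum_kv_kv_k^T=\frac12|x|^2I+(\frac12-\frac1d)xx^T$. By \eqref{basic},
\[
\sum_kv_kwv_k=\frac{d-2}{2d}\big(2\langle x,w\rangle x-(d+1)|x|^2w\big)=\frac{d-2}{2d}\big(xwx-d|x|^2w\big).
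\]
It remains to multiply the basis by $\sqrt{2d/(d-2)}$.
\end{proof}

\begin{lemma}\label{sets}
Let $\Sigma\subset\rr^d$.

(I) Conditions (III) and (IV) of Theorem \ref{MAIN} are equivalent, and they are invariant under translations of $\Sigma$.

(II) If $0\in\Sigma$, they hold if and only if there is a real polynomial $p$ with
\begin{equation}\label{inverted}
p(0)=1,\qquad \Sigma=\{0\}\cup\{x\neq0\ :\ p(x^{-1})=0\}.
\end{equation}
\end{lemma}
\begin{proof}
The polynomials \eqref{spherical} are those of the form $P(x)=H(x,|x|^2,1)$, where $H$ is a real form of degree $m$ on $\rr^d\times\rr\times\rr$ with $H(0,1,0)=1$. A translation of $x$ acts on $(x,|x|^2,1)$ by a linear map which fixes $(0,1,0)$, so it preserves this class.

The map $x\mapsto(g,\tau)$ of \eqref{tg} sends $\rr^d$ onto the sphere $|g|^2+(\tau-\frac12)^2=\frac14$ with the origin removed. Taking a sum of squares of equations, we see that (IV) holds if and only if $\Sigma=\{x: f(g,\tau)=0\}$ for a real polynomial $f$ with $f(0,0)=1$. Given such an $f$, the polynomial $(1+|x|^2)^mf(g,\tau)$ is spherical for $m>\deg f$. Conversely, given $P$, we can take $f(g,\tau)=H(g,1-\tau,\tau)=\tau^mP(x)$. This proves (I).

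For (II), given $P$ we put $p(y)=H(y,1,|y|^2)$, so that $p(x^{-1})=|x|^{-2m}P(x)$. Conversely, given $p$ and $m>\deg p$, the function $|x|^{2m}p(x^{-1})$ is a spherical polynomial which vanishes at the origin.
\end{proof}

\begin{proposition}\label{necessary}
A nonempty Clifford spectrum of Hermitian matrices is the zero set of a spherical polynomial.
\end{proposition}
\begin{proof}
After a translation we have $0\in\Lambda(X)$. Let $T=\sum_jX_je_j$. For $y\in\rr^d$, let $p(y)$ be the determinant of the left multiplication by $I-yT$ on the real vector space $M_n(\cc)\otimes\Cl$. Since $L_X(x)=x(I-x^{-1}T)$ for $x\neq0$, the polynomial $p$ satisfies \eqref{inverted} with $\Sigma=\Lambda(X)$.
\end{proof}

\section{An abstract calculus of realizable functions}

From now on all tuples are real symmetric, unless otherwise stated. Functions of $x$ are defined on $\rr^d\setminus\{0\}$, and a function is called invertible if all its values are invertible.

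Recall that if the block $S_{22}$ of a matrix $S$ over a unital ring is invertible, then $S$ is invertible if and only if the Schur complement $S_{11}-S_{12}S_{22}^{-1}S_{21}$ is invertible. Moreover, Schur complements can be taken in stages.

\begin{definition}[Realizable functions]\label{defK}
We denote by $\K_n$ the set of $M_n(\Cl)$-valued functions
\[
E(x)=-A-B\,L_Y(x)^{-1}B^*,
\]
where $A=A^*$ and $B$ are constant vector operators and $Y$ is a tuple with $\Lambda(Y)\subseteq\{0\}$. A function $S$ is \emph{realizable} if $S(x)=xI+E(x)$ with $E\in\K_n$ for some $n$.
\end{definition}

\begin{remark}\label{singular}
In other words, $S$ is the Schur complement of the block $L_Y(x)$ in the localizer
\[
\begin{pmatrix}xI-A&-B\\-B^*&L_Y(x)\end{pmatrix}.
\]
Adding the zero tuple as a direct summand, we see that for every realizable $S$ the set
\[
\{0\}\cup\{x\neq0\ :\ S(x)\text{ is not invertible}\}
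\]
is the Clifford spectrum of a real symmetric tuple.
\end{remark}

\begin{lemma}\label{rules}
(I) The set $\K_n$ is a convex cone of self-adjoint functions which contains the constant self-adjoint vector operators. If $E\in\K_n$ and $C$ is a real $m\times n$ matrix, then $CEC^T\in\K_m$.

(II) The Schur complement of an invertible principal block of a realizable function is realizable.

(III) {\rm (Composition rule).} Let $F:\rr^d\setminus\{0\}\to\rr^d\setminus\{0\}$ be realizable. If $S$ is realizable, so is $S\circ F$.

(IV) If $H$ is realizable and invertible, and $B$ is a constant vector operator with $n$ rows, then $-BH^{-1}B^*\in\K_n$.

(V) If $\kappa\in\K_1$ is vector-valued and $O\in O(d)$, then $x\mapsto O[\kappa(O^{-1}[x])]$ belongs to $\K_1$.
\end{lemma}
\begin{proof}
(I) For a sum we use $A_1+A_2$, the block row $(B_1\ B_2)$ and $Y_1\oplus Y_2$. For $CEC^T$ we use $CAC^T$ and $CB$. This includes multiplication by nonnegative numbers. The constants are obtained with $B=0$.

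(II) In the localizer of Remark \ref{singular}, group the indices of the invertible block $S_{22}$ with those of $Y$. The corresponding principal block is again a localizer. It is invertible for $x\neq0$, because $L_Y(x)$ and its Schur complement $S_{22}(x)$ are invertible. Taking Schur complements in stages gives the claim.

(III) Let $L$ be the localizer which realizes $S$. By (I), the function $L(F(x))=L(x)+(F(x)-x)I$ is realizable. Its block $L_Y(F(x))$ is invertible, so (II) applies.

(IV) By (I), the function $\left(\begin{smallmatrix}xI&B\\B^*&H\end{smallmatrix}\right)$ is realizable, and we use (II) again.

(V) The matrix $O$ extends to an automorphism of $\Cl$ which preserves vectors. We apply it to the entries of $A$, $B$ and $\sum_jY_je_j$.
\end{proof}

Lemma \ref{rules} lets us add elements of $\K_n$, but not subtract them. We therefore keep track of the directions in which a given element can be moved both ways.

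\begin{definition}[Admissible perturbations]
Let $\kappa\in\K_1$. We denote by $\M(\kappa)$ the set of $\Cl$-valued functions $f$ such that
\begin{equation}\label{adm}
\begin{pmatrix}c\kappa&f\\f^*&c\kappa\end{pmatrix}\in\K_2\qquad\text{for some }c>0 .
\end{equation}
\end{definition}

For a full Clifford operator $E$ we write $\tr E:=\sum_iE_{ii}\in\Cl$.

\begin{lemma}\label{margin}
Let $\kappa\in\K_1$.

(I) The set $\M(\kappa)$ is a real vector space. It is invariant under $*$ and contains $\kappa$ and the constant vectors.

(II) Let $V\subseteq\M(\kappa)$ be a finite-dimensional subspace and let $n\geq1$. Then $\kappa I+\Delta\in\K_n$ for all self-adjoint $\Delta$ in a neighborhood of $0$ in $M_n(V)$.

(III) If $E\in\K_n$ and $\tr E\in\M(\kappa)$, then every entry of $E$ belongs to $\M(\kappa)$.
\end{lemma}
\begin{proof}
We use Lemma \ref{rules} (I) throughout.

(I) Condition \eqref{adm} is preserved by sums and positive multiples. Conjugation by ${\rm diag}(1,-1)$ and by the flip of the two coordinates gives $-f$ and $f^*$. The choice $C=(1,1)^T$ shows that $\kappa\in\M(\kappa)$. For a constant vector $f$, the matrix in \eqref{adm} is the sum of $c\kappa I$ and a constant self-adjoint vector operator.

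(II) We may assume $V^*=V$. Let $\delta_1,\ldots,\delta_n$ be the standard basis of $\rr^n$. The self-adjoint part of $M_n(V)$ is spanned by the elements $\Delta=f\delta_i\delta_j^T+f^*\delta_j\delta_i^T$ with $f\in V$. Applying the $n\times2$ matrix $C=(\delta_i\ \ {\pm\delta_j})$ to \eqref{adm}, we get
\[
c\kappa(\delta_i\delta_i^T+\delta_j\delta_j^T)\pm\Delta\in\K_n .
\]
Adding nonnegative multiples of $\kappa$ on the diagonal gives $2c\kappa I\pm\Delta\in\K_n$. Hence the convex set of self-adjoint $\Delta$ with $\kappa I+\Delta\in\K_n$ contains a segment around $0$ in each direction of a basis. So it is a neighborhood of $0$.

(III) By (II) there is $c>0$ with $c\kappa-\tr E\in\K_1$. All diagonal entries of $E$ belong to $\K_1$, so $c\kappa-E_{ii}\in\K_1$ for every $i$. For all $i,j$, equal or not, the matrix
$\left(\begin{smallmatrix}E_{ii}&E_{ij}\\E_{ji}&E_{jj}\end{smallmatrix}\right)$
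belongs to $\K_2$. Adding ${\rm diag}(c\kappa-E_{ii},c\kappa-E_{jj})$ gives \eqref{adm} for $f=E_{ij}$.
\end{proof}

\begin{proposition}\label{green}
Let $H$ be realizable and invertible, and suppose that $G=H^{-1}$ has a vector-valued trace. Then $\tr G\in\K_1$. If moreover $\tr G\in\M(\kappa)$ for some $\kappa\in\K_1$, then
\[
e_aG_{vw}e_b\in\M(\kappa)\qquad\text{for all }a,b\text{ and all indices }v,w.
\]
\end{proposition}
\begin{proof}
We apply Lemma \ref{rules} (IV) to the vector operator with entries $B_{(v,a),w}=\delta_{vw}e_a$. The resulting function $E=-BGB^*$ has entries $-e_aG_{vw}e_b$, and $\tr E=(d-2)\tr G$ by \eqref{basic}. Since $d>2$, the claims follow from Lemma \ref{rules} (I) and Lemma \ref{margin} (III).
\end{proof}

\begin{example}\label{first}
For $H=x$ we obtain $x^{-1}\in\K_1$ and $e_ax^{-1}e_b\in\M(x^{-1})$. By Lemma \ref{algebra} (I), the space $\M(x^{-1})$ contains the finite-dimensional space of vector-valued functions
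\[
\mathcal{Y}:=\{c+A[x^{-1}]\ :\ c\in\rr^d,\ A=A^T\}.
\]
The function $h:=x+x^{-1}$ is realizable, and its inverse is the function $g$ of \eqref{tg}. Hence $g\in\K_1$.
\end{example}

\section{Some families of realizable functions}

In this section we repeatedly use the identities
\begin{equation}\label{gids}
g=\tau x,\qquad x^{-1}g=\tau,\qquad gx=1-\tau .
\end{equation}
With the basis of Lemma \ref{algebra} (II) we set $V_k:=A_k[x^{-1}]\in\mathcal Y$. Then, for every vector $w$,
\begin{equation}\label{Vk}
\sum_kV_kwV_k=|x|^{-4}\big(xwx-d|x|^2w\big).
\end{equation}

\begin{definition}
A \emph{word} is a function $g\,y_1\,g\,y_2\cdots y_\ell\, g$ with $\ell\geq0$ and $y_1,\ldots,y_\ell\in\mathcal Y$. We denote by $\W$ the real span of the functions $e_a\omega e_b$, where $\omega$ is a word.
\end{definition}

Since $x^{-1}$ and the constant vectors belong to $\mathcal Y$, the product of a word with $\tau$ is a word, and
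\begin{equation}\label{Wrules}
\W^*=\W,\qquad \tau\W\subseteq\W,\qquad \W g e_j\subseteq\W,\qquad \W g\W\subseteq\W .
\end{equation}

\begin{theorem}\label{words}
We have $\W\subseteq\M(g)$.
\end{theorem}
\begin{proof}
Let $\alpha\in\{0,1\}$ and define $\beta>0$ by $(d-1)\beta^2=1+(d-2)\alpha^2$. Let $y_1,\ldots,y_q$ be the list of the functions $\alpha e_j$, $x^{-1}$ and $\beta V_k$. By \eqref{basic} and \eqref{Vk},
\begin{equation}\label{balance}
\sum_{i=1}^qy_i\,g\,y_i=(2-d)\alpha^2g+\big(1-(d-1)\beta^2\big)|x|^{-2}g=c\,x^{-1},\qquad c:=(2-d)\alpha^2 .
\end{equation}

Fix $\ell\geq0$. We use matrices indexed by the strings of length at most $\ell$ in the alphabet $\{1,\ldots,q\}$, including the empty string $\emptyset$. For $\eps>0$, let $N$ be the nilpotent full Clifford operator with entries $N_{v,vi}=\eps y_ig$ and all other entries zero. We set
\[
H:=(I-N)\,h\,(I-N)^* .
\]
This function is invertible. Its only nonzero entries off the diagonal are $H_{v,vi}=H_{vi,v}=-\eps y_i$. By \eqref{balance}, $H_{vv}=h+\eps^2cx^{-1}$ if $v$ has length less than $\ell$, and $H_{vv}=h$ otherwise. Thus $H=xI+x^{-1}I+\Delta$, where $\Delta$ is self-adjoint, has entries in $\mathcal Y$, and tends to $0$ with $\eps$. By Example \ref{first} and Lemma \ref{margin} (II), we can fix $\eps>0$ such that $H$ is realizable.

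The inverse of $H$ is $G=R^*gR$, where $R=\sum_jN^j$ is the finite resolvent series of $N$. The nonzero entries of $R$ are
\[
R_{v,vw}=\eps^j\,y_{i_1}g\cdots y_{i_j}g,\qquad w=i_1\ldots i_j .
\]
Therefore $G_{\emptyset w}=\eps^jg\,y_{i_1}g\cdots y_{i_j}g$. Moreover, \eqref{balance} and \eqref{gids} give $\sum_i(y_ig)^*g\,(y_ig)=c\tau g$. Iterating this identity we find
\[
\tr G=\sum_{v,w}(R_{v,vw})^*\,g\,R_{v,vw}=\sum_{j=0}^\ell n_j(\eps^2c\tau)^j\,g ,
\]
where $n_j$ is the number of strings of length at most $\ell-j$.

First take $\alpha=0$. Then $c=0$ and $\tr G=n_0g\in\M(g)$. Among the entries of $G$ are the functions $\eps^jg(x^{-1}g)^j=\eps^j\tau^jg$ for $j\leq\ell$. Since $\ell$ is arbitrary, Proposition \ref{green} and \eqref{basic} show that $\tau^jg\in\M(g)$ for all $j$.

Now take $\alpha=1$. By the previous step we have $\tr G\in\M(g)$ again, so $e_aG_{\emptyset w}e_b\in\M(g)$ for all $a,b,w$. This time $y_1,\ldots,y_q$ span $\mathcal Y$, and the theorem follows.
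\end{proof}

The next lemma singles out the vector-valued elements of $\W$ that we need. For a vector $w$ and a multi-index $\nu$ we denote by $w^\nu$ the real number $w_1^{\nu_1}\cdots w_d^{\nu_d}$.

\begin{lemma}\label{fields}
(I) $\tau^kg^\nu e_j\in\W$ for all $k\geq0$, $|\nu|\geq2$ and $1\leq j\leq d$.

(II) $\tau^kA[x]\in\W$ for all $k\geq4$ and all real $d\times d$ matrices $A$.
\end{lemma}
\begin{proof}
By \eqref{Wrules} it suffices to take $k=0$ in (I) and $k=4$ in (II).

(I) Let $A$ be symmetric. By \eqref{basic} and Lemma \ref{algebra} (I), the space $\W$ contains
\[
\sum_ae_a(ge_ag)e_b=(2-d)|g|^2e_b\qquad\text{and}\qquad A[ge_ig]=2g_iA[g]-|g|^2A[e_i].
\]
Hence $g^\mu A[g]\in\W$ for $|\mu|=1$. Suppose that this holds for all symmetric $A$ and all $|\mu|=\ell$. We multiply the identity
\[
2g_ag_be_j=g_a(g_be_j+g_je_b)+g_b(g_ae_j+g_je_a)-g_j(g_ae_b+g_be_a)
\]
by a monomial of degree $\ell-1$ in $g$. Each bracket is of the form $A[g]$ with $A$ symmetric, so $g^\nu e_j\in\W$ for all $|\nu|=\ell+1$. Then $g^\nu e_age_b\in\W$ by \eqref{Wrules}, and $g^\nu A[g]\in\W$ by Lemma \ref{algebra} (I). The claim follows by induction.

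(II) Let $A$ be symmetric and consider the vector-valued word $\omega=gA[x^{-1}]g$. It satisfies $x\omega x=\tau^2|x|^2A[x]$. By \eqref{Vk},
\[
\sum_kgV_k\,\omega\,V_kg=\tau^2\big(\omega-d|x|^{-2}x\omega x\big)=\tau^2\omega-d\,\tau^4A[x].
\]
So $\tau^4A[x]$ is a linear combination of words. By Lemma \ref{algebra} (I), we have $\tau^4(A'A)[x]\in\W$ for every symmetric $A'$. Every matrix unit is a product of two symmetric matrices, and this proves (II).
\end{proof}

We now turn to intrinsic functions $u(|x|^2)x$, where $u$ is a real rational function. The elements $x^{-1}$ and $g$ of $\K_1$ point away from the origin. The next result gives one which points towards the origin near $0$. It is obtained by accumulating small rotations.

\begin{theorem}\label{negative}
There is a real rational function $\varphi$, without poles on $[0,\infty)$, such that $\varphi(|x|^2)x\in\K_1$ and
\[
\varphi(0)=-1,\qquad \varphi(t)>-1\ \text{ for }t>0,\qquad \lim_{t\to\infty}\varphi(t)=0 .
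\]
\end{theorem}
\begin{proof}
Let $\mathcal F$ be the class of realizable functions of the form
\[
F(x)=\rho(|x|^2)\,O(|x|^2)[x],
\]
where $\rho$ and $O$ are rational and satisfy $1\leq\rho(t)\leq\rho(0)<\infty$ and $O(t)\in SO(d)$ for all $t\geq0$. Since $|F(x)|^2=\rho(|x|^2)^2|x|^2$, the composition rule shows that $\mathcal F$ is closed under composition. Under composition the rotations $O(0)$ multiply.

For $a\neq b$ and $\theta>0$ consider
\[
F_\theta(x)=(1+\tau)(1+\theta\tau^4e_ae_b)\,x\,(1-\theta\tau^4e_ae_b).
\]
This is $(1+\tau)(1+\theta^2\tau^8)$ times the rotation of $x$ through the angle $2\arctan(\theta\tau^4)$ in the plane of $e_a$ and $e_b$. We also have
\[
F_\theta(x)=x+g+(1+\tau)\big(\theta\tau^4A'[x]+\theta^2\tau^8A''[x]\big)
\]
with matrices $A',A''$ that do not depend on $\theta$. By Lemma \ref{fields} (II), Theorem \ref{words} and Lemma \ref{margin} (II), $F_\theta$ is realizable for small $\theta$, and then $F_\theta\in\mathcal F$. We choose $\theta=\tan(\pi/2q)$ with a large integer $q$, and we compose $q$ copies of $F_\theta$ for each of $\lfloor d/2\rfloor$ mutually orthogonal coordinate planes. We obtain $F\in\mathcal F$ with $\tr O(0)=-d$ if $d$ is even and $\tr O(0)=2-d$ if $d$ is odd. In both cases $\tr O(0)$ is negative and is the minimum of the trace on $SO(d)$.

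The function $h\circ F$ is realizable and has inverse $g\circ F$. So $g\circ F\in\K_1$ by Proposition \ref{green}. Using Lemma \ref{rules} (V), we average $g\circ F$ over the group of signed permutation matrices. This replaces $O(t)$ by $d^{-1}(\tr O(t))I$, and so $\psi(|x|^2)x\in\K_1$, where
\[
\psi(t)=\frac{\rho(t)}{1+t\rho(t)^2}\cdot\frac{\tr O(t)}d .
\]
For $t>0$ the first factor lies strictly between $0$ and $\rho(0)$, and it tends to $0$ at infinity. The second factor is bounded and is at least its value at $0$, which is negative. Hence $\psi(0)<0$ and $\psi(t)>\psi(0)$ for $t>0$. We take $\varphi=\psi/|\psi(0)|$.
\end{proof}

\begin{corollary}\label{two}
(I) There is a tuple $X^0$ whose Clifford spectrum contains the unit sphere and is contained in the closed unit ball.

(II) The function $\Phi(x)=(1+\varphi(|x|^2))x$ is realizable, it is a positive multiple of $x$ for $x\neq0$, and $\Phi(x)=O(|x|^3)$ as $x\to0$.
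\end{corollary}
\begin{proof}
Point (II) is immediate. For (I), the rational function $1+2\varphi$ changes sign on $(0,\infty)$, so it has a largest positive zero. We apply Remark \ref{singular} to the realizable function $(1+2\varphi(|x|^2))x$ and rescale.
\end{proof}

\begin{theorem}\label{poles}
Let $m\geq3$. There is a real-valued function $u$, positive on $\rr^d\setminus\{0\}$, such that $\kappa:=(u-1)x$ belongs to $\K_1$ and
\[
u\,(x^{-1})^\nu e_j\in\M(\kappa)\qquad\text{for }2\leq|\nu|<m,\quad 1\leq j\leq d .
\]
\end{theorem}
\begin{proof}
Let $\Psi$ be the composition of $m$ copies of $\Phi$, and define $u$ by $\Psi(x+g)=ux$. By the composition rule both $\Psi$ and $ux$ are realizable. The function $u$ is positive, it is a rational function of $|x|^2$ and hence of $\tau$, and $u=O(|x|^{2m})$ as $x\to0$. Since $1-\tau=\tau|x|^2$, we can write
\begin{equation}\label{lowest}
u=\frac{(1-\tau)^m\,U(\tau)}{D(\tau)}
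\end{equation}
with real polynomials $U$ and $D$, where the numerator and the denominator are coprime.

Let $L$ be a localizer which realizes $\Psi$. The direct sum of $n$ copies of $L(x+g)=L(x)+gI$ has, after a permutation of the indices, the form
\[
\Pi=\begin{pmatrix}(x+g-a)I_n&-B\\-B^*&L_Y(x+g)\end{pmatrix},
\]
where $a$ is a constant vector and $B$ is a constant vector operator. The lower right block is invertible, and its Schur complement is $uxI_n$. Since $\Pi$ is a localizer plus $gI$, Theorem \ref{words} and Lemma \ref{margin} (II) give the following fact:
\begin{quote}
$(*)$ If $\Delta_1,\Delta_2$ are self-adjoint with entries in $\W$, then $\Pi+\eps\Delta_1+\eps^2\Delta_2$ is realizable for all small $\eps>0$.
\end{quote}

Let $f=\tau^kg^\nu e_j$ with $k\geq0$ and $|\nu|\geq2$. We claim that
\begin{equation}\label{both}
f\in\M(\kappa)\qquad\text{and}\qquad u(1-\tau)f\in\M(\kappa).
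\end{equation}
For the first assertion we take $n=2$ and add $\eps f$ to the two off-diagonal entries of the upper left block of $\Pi$. By Lemma \ref{fields} (I), $(*)$ and Lemma \ref{rules} (II), we get $\left(\begin{smallmatrix}\kappa&\eps f\\ \eps f&\kappa\end{smallmatrix}\right)\in\K_2$.

For the second assertion we write $f=\phi\,g_ie_j$, where $\phi=\tau^kg^\mu$ and $|\mu|\geq1$. Let $f_2,\ldots,f_n$, with $n=d^2+2$, be the list of the functions $\phi\,g_be_c$ for $1\leq b,c\leq d$ together with $\sqrt{d-2}\,\phi\,g$. This list contains $f$. Its members are vector-valued and belong to $\W$ by Lemma \ref{fields} (I). By \eqref{basic},
\begin{equation}\label{isotropic}
\sum_{l=2}^nf_l\,x\,f_l=\phi^2\big((2-d)|g|^2x+(d-2)|g|^2x\big)=0 .
\end{equation}
Let $Z$ be the $n\times n$ full Clifford operator with $Z_{1l}=f_lg$ for $l\geq2$ and all other entries zero, and put
\[
\Pi_\eps=\begin{pmatrix}I+\eps Z&0\\0&I\end{pmatrix}\Pi\begin{pmatrix}I+\eps Z&0\\0&I\end{pmatrix}^*.
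\]
We have $f_lg(x+g)=(1-\tau^2)f_l$. Hence, by \eqref{Wrules}, the entries of $Z(x+g-a)$, of $Z(x+g-a)Z^*$ and of $ZB$ belong to $\W$. So $\Pi_\eps$ is realizable for small $\eps$, by $(*)$. Its lower right block is that of $\Pi$, and therefore the Schur complement
\[
(I+\eps Z)\,ux\,(I+\eps Z)^*
\]
is realizable. Since $gxg=|g|^2x$, formula \eqref{isotropic} shows that all its diagonal entries are equal to $ux$. Its entry in position $(1,l)$ is $\eps uf_lgx=\eps u(1-\tau)f_l$. Subtracting $xI$ and applying Lemma \ref{margin} (III), we obtain the second assertion in \eqref{both}.

Finally, by \eqref{lowest} and B\'ezout's identity there are real polynomials $b_1,b_2$ such that $1/D(\tau)=b_1(\tau)u+b_2(\tau)$. Since $x^{-1}=g/(1-\tau)$, we have
\[
u\,(x^{-1})^\nu e_j=(1-\tau)^{m-|\nu|}\,U(\tau)\,\big(b_1(\tau)u+b_2(\tau)\big)\,g^\nu e_j .
\]
For $2\leq|\nu|<m$ this is a linear combination of the functions in \eqref{both}.
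\end{proof}

\section{An application to the inverse problem for the Clifford spectrum}

The results of the previous section allow us to let the matrices depend polynomially on the inverse of the spectral variable.

\begin{theorem}[Tuples with variable coefficients]\label{variable}
Let $X(y)$ be a $d$-tuple of real symmetric matrices whose entries are polynomials in $y\in\rr^d$ without terms of degree $0$ or $1$. Then
\[
\Sigma=\{0\}\cup\{x\neq0\ :\ x\in\Lambda(X(x^{-1}))\}
\]
is the Clifford spectrum of a $d$-tuple of constant real symmetric matrices.
\end{theorem}
\begin{proof}
Write $X_j(y)=\sum_{2\leq|\nu|<m}X_{j\nu}y^\nu$ with $m\geq3$, and let $u$ and $\kappa$ be as in Theorem \ref{poles}. By Lemma \ref{margin} (II), the function
\[
S(x)=xI+\kappa I-\sum_{j,\nu}\eps^{|\nu|+1}X_{j\nu}\,u\,(x^{-1})^\nu e_j=\eps\,u\,L_{X(\eps x^{-1})}(x/\eps)
\]
is realizable for some $\eps>0$. Since $u>0$ and $\eps x^{-1}=(x/\eps)^{-1}$, it fails to be invertible at $x\neq0$ exactly when $x/\eps\in\Sigma$. By Remark \ref{singular}, $\eps\Sigma$ is the Clifford spectrum of a real symmetric tuple. We divide this tuple by $\eps$.
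\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
It is trivial that (II) implies (I). In view of Proposition \ref{necessary} and Lemma \ref{sets}, it remains to show that (III) implies (II).

After a translation we have $0\in\Sigma$. Let $p$ be as in \eqref{inverted} and set
\[
\tilde p:=1-(1-p^2)^3=p^2(p^4-3p^2+3).
\]
Then $\tilde p\geq0$, the real zeros of $\tilde p$ are those of $p$, and $1-\tilde p$ vanishes at the origin to order at least three. So there is a polynomial map $a:\rr^d\to\rr^d$ without terms of degree $0$ or $1$ such that
\[
\tilde p(y)=1-2\langle a(y),y\rangle .
\]
With the tuple $X^0$ of Corollary \ref{two}, and regarding $a(y)$ as a column, we define
\[
X_j(y):=a_j(y)I+X_j^0\otimes\begin{pmatrix}0&a(y)^T\\a(y)&0\end{pmatrix},\qquad j=1,\ldots,d .
\]
Fix $x\neq0$ and write $y=x^{-1}$ and $a=a(y)$. The second factor of the tensor product has the eigenvalues $0$ and $\pm|a|$. Diagonalizing it, we find
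\[
\Lambda(X(y))=\{a\}\cup\big(a+|a|\Lambda(X^0)\big)\cup\big(a-|a|\Lambda(X^0)\big).
\]
This set lies in the closed ball with center $a$ and radius $|a|$, and it contains the boundary of that ball. On the other hand,
\[
|x-a|^2-|a|^2=|x|^2-2\langle a,x\rangle=|x|^2\,\tilde p(y)\geq0 .
\]
Therefore $x\in\Lambda(X(x^{-1}))$ if and only if $\tilde p(x^{-1})=0$, that is, if and only if $x\in\Sigma$. Theorem \ref{variable} completes the proof.
\end{proof}

\begin{corollary}\label{shapes}
(I) For $d\geq3$ and $0\leq k<d$, every round $k$-sphere in $\rr^d$ is the Clifford spectrum of $d$ real symmetric matrices. In particular, a circle is the Clifford spectrum of three matrices.

(II) No Clifford spectrum of Hermitian matrices contains an ellipse which is not a circle.
\end{corollary}
\begin{proof}
(I) In suitable orthonormal coordinates the sphere is the zero set of the spherical polynomial $(|x|^2-r^2)^2+\sum_{j>k+1}x_j^2$.

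(II) The restriction of a spherical polynomial to an affine plane has the leading form $(\xi_1^2+\xi_2^2)^m$ in orthonormal coordinates. If it vanishes on an ellipse, it is divisible by the equation of the ellipse. The quadratic part of that equation then divides $(\xi_1^2+\xi_2^2)^m$, so the ellipse is a circle.
\end{proof}

Although the shape of a Clifford spectrum is constrained, there is no restriction on which manifolds occur. In the next statement all manifolds are smooth, nonempty, compact and without boundary.

\begin{corollary}[Manifolds as Clifford spectra]\label{manifolds}
(I) Every knot or link in $\rr^3$, and every hypersurface in $\rr^d$ with $d\geq3$, can be moved onto the Clifford spectrum of a real symmetric tuple by an arbitrarily small smooth isotopy.

(II) Every manifold is diffeomorphic to the Clifford spectrum of a $d$-tuple of real symmetric matrices, for some $d$.
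\end{corollary}
\begin{proof}
(I) Regard the submanifold as a subset of $S^d=\rr^d\cup\{\infty\}$. It is the zero set of a smooth map $f:S^d\to\rr^k$ which has $0$ as a regular value, where $k$ is the codimension. For a hypersurface this holds because each component separates the sphere. For a link, a Seifert surface gives a circle-valued map on the complement which is the normal angle near the link, and we multiply it by a positive smooth function which is the normal radius near the link. We now approximate $f$ in the $C^\infty$ topology by a polynomial map. The zero set of a close approximation is an algebraic subset of $S^d$ which misses $\infty$, and it is obtained from the zero set of $f$ by a small isotopy. So Theorem \ref{MAIN} applies.

(II) By the projective form of the Nash--Tognoli theorem, see \cite{Tognoli,King}, every manifold is diffeomorphic to a nonsingular algebraic subset of $\rr\mathbb{P}^k$ for some $k\geq2$. Sending a line to the orthogonal projection onto it embeds $\rr\mathbb{P}^k$ as a proper algebraic subset of the unit sphere in the space of symmetric matrices. This embedding maps algebraic subsets to algebraic subsets, since forms of even degree in a unit vector $v$ are polynomials in the entries of $vv^T$. We project stereographically from a point outside the image and apply Theorem \ref{MAIN}.
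\end{proof}

\section{Finite spectra, quaternionic matrices and concluding remarks}

A single Schur complement suffices to disprove the conjecture that a finite Clifford spectrum of $n\times n$ matrices has at most $n$ points. For left eigenvalues of quaternionic matrices, a similar excess has been observed numerically in \cite{Sebek}.

\begin{example}\label{five}
Let
\[
X_1=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
X_2=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix},\qquad
X_3=\begin{pmatrix}0&0&0\\0&1&0\\0&0&-1\end{pmatrix}.
\]
At $x=e_3$ the second, third and first rows of $L_X(x)$ show in turn that its kernel is trivial, and the same argument works at $x=-e_3$. At the other points put $\alpha=|x-e_3|^{-2}$ and $\beta=|x+e_3|^{-2}$. The Schur complement of the lower right $2\times2$ block is the vector
\[
x_1(1-\alpha+\beta)e_1+x_2(1+\alpha-\beta)e_2+\big(x_3(1+\alpha+\beta)-\alpha+\beta\big)e_3 .
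\]
On the $x_3$-axis it equals $x_3(x_3^2+1)(x_3^2-1)^{-1}e_3$, which vanishes only at the origin. At a zero with $x_1\neq0$ we have $\alpha-\beta=1$, $x_2=0$ and $x_3=1/(2\alpha)$. Since $4x_3=1/\beta-1/\alpha=1/(\alpha\beta)$, this gives $\beta=1/2$, $x_3=1/3$ and $x_1^2=2/9$. The case $x_2\neq0$ is symmetric. Hence the spectrum consists of the five points
\[
(0,0,0),\qquad \tfrac13(\pm\sqrt2,0,1),\qquad \tfrac13(0,\pm\sqrt2,-1).
\]
\end{example}

The \emph{left spectrum} of $T\in M_n(\hh)$ is the set of $q\in\hh$ for which $qI-T$ is not invertible. It is nonempty by a theorem of Wood \cite{Wood}, and Huang and So \cite{HS} determined it for $n=2$. Here no symmetry is imposed on $T$, and the inverse problem is much simpler.

\begin{theorem}
The left spectra of quaternionic matrices are exactly the nonempty zero sets of spherical polynomials on $\hh=\rr^4$.
\end{theorem}
\begin{proof}
The map $q\mapsto q^{-1}$ differs from the inversion of Lemma \ref{sets} by a linear isometry. So necessity follows as in Proposition \ref{necessary}, and for sufficiency we may assume that $\Sigma=\{0\}\cup\{q\neq0:p(q^{-1})=0\}$ with $p(0)=1$.

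Every real polynomial is the determinant of a matrix of real affine functions, see \cite{Valiant}. Since $p(0)=1$, we can normalize this to $p(y)=\det(I-A(y))$, where the real matrix $A(y)$ is linear in $y$. The identity $4\,{\rm Re}(y)=y-iyi-jyj-kyk$ shows that each real coordinate of $y$ is a sum of terms $byc$ with $b,c\in\hh$. Hence $A(y)=B\,y\,C$ for suitable rectangular quaternionic matrices $B$ and $C$. For $q\neq0$, the matrix $qI-CB$ is invertible if and only if $I-Bq^{-1}C$ is invertible, that is, if and only if $p(q^{-1})\neq0$. So the left spectrum of $CB\oplus0$ is $\Sigma$.
\end{proof}

\begin{remark}
The assumption $d\geq3$ in Theorem \ref{MAIN} is necessary, since the Clifford spectrum of a pair is the ordinary spectrum of $X_1+iX_2$. It enters the proof through the factor $d-2$ in \eqref{basic} and in Lemma \ref{algebra}.
\end{remark}

\begin{remark}
The matrices produced by the proof are very large, and we have not estimated their size. It would be interesting to find the smallest $n$ for which a circle is the Clifford spectrum of three $n\times n$ matrices. For odd $d$ one can also ask which values the signature of the localizer can take on the components of the complement of a given spectrum. We have not addressed these two refinements.
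\end{remark}

\end{document}
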